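\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Explicit uniform tessellations of $S^d$ of nearly optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of hyperplanes through the origin is a \emph{$\delta$-uniform tessellation} of $S^d$ if the fraction of its members separating any two points is within $\delta$ of the normalized distance between those points. Bilyk and Lacey showed by a probabilistic argument that $\delta^{-2d/(d+1)}$ hyperplanes suffice up to a logarithmic factor, and this exponent is optimal. We give an explicit construction with the optimal exponent, up to an arbitrarily small loss, in every dimension. For any $d\geq2$ and $\varepsilon>0$, it produces $N$ hyperplanes with $\delta=O(N^{-1/2-1/(2d)+\varepsilon})$, each computable from its index in deterministic time polynomial in $\log N$. The normal vectors satisfy the same discrepancy bound for all spherical polytopes with a bounded number of facets.
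\end{abstract}

\maketitle

\section{Background and main results}
\label{sec:intro}

\begin{definition}[Plan and Vershynin \cite{PV}, Bilyk and Lacey \cite{BL}]\label{def:wedge}
The \emph{wedge discrepancy} of a list $Z=(z_1,\dots,z_N)$ of points of $S^d$, not necessarily distinct, is
\[\Delta(Z):=\sup_{x,y\in S^d}\left|\frac{\#\{i\mid\sgn(z_i\cdot x)\neq\sgn(z_i\cdot y)\}}N-\frac{\arccos(x\cdot y)}\pi\right|,\]
where $\sgn0:=1$. The hyperplanes $z_i^\perp$ form a \emph{$\delta$-uniform tessellation} of $S^d$ if $\Delta(Z)\leq\delta$.
\end{definition}

Uniform tessellations are basic to one-bit sensing, since they allow the distance between two unit vectors to be recovered from the signs of $N$ linear measurements of each. For fixed $d$, independent random points have wedge discrepancy of order $N^{-1/2}$. Bilyk and Lacey \cite{BL} used Beck's method of jittered sampling \cite{BC} to prove that some $Z$ satisfies
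\[\Delta(Z)\leq C_dN^{-\frac12-\frac1{2d}}\sqrt{\log N}.\]
In the other direction, Bl\"umlinger's lower bound for intersections of two hemispheres \cite{Blu}, applied to $Z\cup-Z$, shows that $\Delta(Z)\geq c_dN^{-1/2-1/(2d)}$ for every $Z$.

These results leave open the problem of finding explicit lists with the optimal exponent. The word ``explicit'' needs care here, because the method of conditional expectations \cite{Cha} turns existence proofs of this kind into searches which examine polynomially many test sets. We use the strong meaning customary for codes and expanders, which is also met by the classical low discrepancy sets for axis-parallel boxes. A family of lists, one of each length $N$, is \emph{explicit} if a deterministic algorithm computes the $i$th point of the $N$th list exactly, from $N$ and $i$, in time polynomial in $\log N$. A point of $\mathbb R^d$ is to be output as a rational vector, and a point of $S^d$ as a rational vector pointing in its direction. We know of no published explicit construction whose wedge discrepancy is proven to be $o(N^{-1/2})$; see Aistleitner, Brauchart, and Dick \cite{ABD} for the related problem for spherical caps. Theorem \ref{thm:sphere} solves the problem for wedges in every dimension.

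\begin{theorem}[Main Theorem]\label{thm:sphere}
For any $d\geq2$ and $\varepsilon>0$, there is an explicit family of lists $Z_N$ of $N$ points of $S^d$ with
\[\Delta(Z_N)\leq C_{d,\varepsilon}N^{-\frac12-\frac1{2d}+\varepsilon}.\]
More generally, let $\sigma$ be the uniform probability measure on $S^d$. For every $m\geq1$ and every intersection $P$ of at most $m$ open or closed hemispheres, we have
\begin{equation}\label{eq:sphere}
\bigl|\#(Z_N\cap P)-N\sigma(P)\bigr|\leq C_{d,\varepsilon,m}N^{\frac12-\frac1{2d}+\varepsilon}.
\end{equation}
\end{theorem}

Here and below, points are counted with multiplicity. After renaming $\varepsilon$, we obtain explicit $\delta$-uniform tessellations of $S^d$ by $O(\delta^{-2d/(d+1)-\varepsilon})$ hyperplanes.

Central projection turns hemispheres into half-spaces, at the cost of turning $\sigma$ into a measure of nonconstant density. We therefore prove a result for general analytic densities. Write $\mathcal P_m$ for the family of intersections of at most $m$ open or closed half-spaces of $\mathbb R^d$. For a list $X$ of $n$ points of $[0,1]^d$ and a probability density $\rho$ on $[0,1]^d$, set
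\[D_m(X,\rho):=\sup_{P\in\mathcal P_m}\left|\#(X\cap P)-n\int_{P\cap[0,1]^d}\rho\,dx\right|.\]
We call a real analytic function \emph{computable} if, at each fixed rational point, its Taylor coefficients of order $k$ can be computed to within $2^{-b}$ in time polynomial in $k$ and $b$.

\begin{theorem}\label{thm:density}
Consider $d\geq2$, $\varepsilon>0$, and a probability density $\rho$ on $[0,1]^d$ which is positive and real analytic on a neighborhood of $[0,1]^d$. We may construct lists $X_N$ of $N$ points of $[0,1]^d$ satisfying
\[D_m(X_N,\rho)\leq C_{\rho,\varepsilon,m}N^{\frac12-\frac1{2d}+\varepsilon}\]
for all $m$ and $N$. If $\rho$ is computable, the family $(X_N)$ is explicit.
\end{theorem}

To deduce Theorem \ref{thm:sphere}, parameterize each of the $2d+2$ facets of $[-1,1]^{d+1}$ by an affine map $y$ on $[0,1]^d$. The images of the maps $x\mapsto y(x)/|y(x)|$ partition $S^d$ up to a null set. Each of these maps pulls $\sigma$ back to $(2d+2)^{-1}\rho\,dx$, where
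\[\rho(x)=\frac{2^d(2d+2)}{|S^d|}\Bigl(1+\sum_{i=1}^d(2x_i-1)^2\Bigr)^{-(d+1)/2},\]
and $\rho$ is computable by the binomial series. Each also pulls an intersection of $m$ hemispheres back to the part of the cube lying in a member of $\mathcal P_m$. Divide $N$ as evenly as possible among the facets, apply Theorem \ref{thm:density} on each, and project the points to $S^d$. This gives \eqref{eq:sphere}. Finally, the set of $z$ with $\sgn(z\cdot x)\neq\sgn(z\cdot y)$ has measure $\arccos(x\cdot y)/\pi$ and is the disjoint union of two intersections of two hemispheres, so the bound on $\Delta(Z_N)$ follows.

Section \ref{sec:const} contains the proof of Theorem \ref{thm:density}. In Section \ref{sec:further}, we apply the theorem to affine hyperplanes and describe the limits of the method.

\section{Building point sets using digit expansions}
\label{sec:const}

We begin with an outline. The lemmas are in Subsection \ref{sub:lem}, and they are assembled in Subsection \ref{sub:thm}.

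As in jittered sampling, we place one point in each cell of a grid with $M^d$ cells. Only about $M^{d-1}$ cells meet the boundary of a polytope, and we need square root cancellation among their errors. We take the offset of the point within its cell to be a sum modulo $1$ of one term for each digit of the index of the cell. Exponential sums with linear phases then factor over the digits. Each term is constant along a family of parallel lines, which confines the spectrum of its factor to a family of hyperplanes. This gives the required cancellation on any slab transverse to the lines. We vary the direction of the lines from digit to digit, so that every slab is transverse at nearly all digits.

This argument relies on the phases being linear. The standard ways of passing to a nonconstant density, namely a change of variables or acceptance and rejection \cite{ZD}, introduce curved boundaries and so destroy linearity. We instead use the Walsh expansion of $\rho$ to write it as a convex combination of uniform densities on sets defined by a single parity check on binary digits. Analyticity implies that only $N^{o(1)}$ of these sets matter. Each is sampled by flipping at most one binary digit of each point, an operation which is compatible with linear phases.

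We write $e(t):=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. Fix $m$ and an integer $R\geq2$, to be chosen in terms of $\varepsilon$. Constants $C,c>0$ may depend on $d$, $m$, $R$, and $\rho$, and $N$ is assumed large in terms of these data. The construction itself will not depend on $m$. Let $B$ be the least power of $2$ with $B\geq\log_2N$, and let $p_0<\dots<p_{B-1}$ be the first $B$ primes exceeding $B^R$. By the prime number theorem, these primes are at most $2B^R$. Also fix a smooth function $\chi:\mathbb R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\subsection{Exponential sums and parity checks}
\label{sub:lem}

Lemma \ref{lem:table} supplies short tables from which the offsets are built, and Lemma \ref{lem:slab} gives cancellation on slabs. Lemma \ref{lem:smooth} passes from exponentials to discontinuous functions. Lemma \ref{lem:parity} treats the densities defined by a parity check, and Lemma \ref{lem:walsh} bounds Walsh coefficients.

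The first lemma is a standard use of a greedy potential argument, in the manner of Spencer \cite{Spe}.

\begin{lemma}\label{lem:table}
For each $j<B$, we may compute in time polynomial in $B$ a function $g_j:\mathbb Z/B\to(\mathbb Z/p_j)^d$ such that
\[\Bigl|\sum_{b\in\mathbb Z/B}e\Bigl(\frac{h\cdot g_j(b)}{p_j}+\frac{lb}B\Bigr)\Bigr|\leq C\sqrt B\log B\]
for all $l\in\mathbb Z/B$ and all nonzero $h\in(\mathbb Z/p_j)^d$.
\end{lemma}

\begin{proof}
Denote the summand by $z_{h,l}(b)$. We choose $g_j(0),g_j(1),\dots$ in turn, keeping track of
\[\Psi_n:=\sum_{h\neq0}\sum_l\sum_{\zeta^4=1}\prod_{b=0}^{n-1}\bigl(1+B^{-1/2}\operatorname{Re}(\zeta z_{h,l}(b))\bigr).\]
The mean of $z_{h,l}(n)$ over all choices of $g_j(n)$ is zero, so some choice gives $\Psi_{n+1}\leq\Psi_n$. By trying all $p_j^d$ choices with $O(B)$ bits of precision, we find one with $\Psi_{n+1}\leq\Psi_n+1$. Hence $\Psi_B\leq5Bp_j^d$. Every term of $\Psi_B$ is positive, and $\log(1+y)\geq y-y^2$ for $|y|\leq1/2$, so
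\[B^{-1/2}\operatorname{Re}\Bigl(\zeta\sum_bz_{h,l}(b)\Bigr)\leq1+\log(5Bp_j^d)\]
for each fourth root of unity $\zeta$.
\end{proof}

Let $\mathcal D:=\{0,\dots,B-1\}^d$. For $j<B$, take $t\in\{1,\dots,R\}$ congruent to $j$ modulo $R$, and define
\[v^{(j)}:=(1,t,\dots,t^{d-1}),\qquad w_j(a):=\frac1{p_j}\sum_{i=2}^dg_j\bigl(a_i-t^{i-1}a_1\bigr)\in(\mathbb R/\mathbb Z)^d\]
for $a\in\mathcal D$. Consider $\ell\geq0$ such that $M:=B^\ell$ satisfies $M^d\leq N$; in particular, $\ell\leq B$. Each $k\in\{0,\dots,M-1\}^d$ has a unique expansion $k=\sum_{j<\ell}B^jk_j$ with $k_j\in\mathcal D$. Let $w(k)$ be the representative in $[0,1)^d$ of $\sum_{j<\ell}w_j(k_j)$, and set
\begin{equation}\label{eq:Y}
Y_\ell:=\left(\frac{k+w(k)}M\right)_{k\in\{0,\dots,M-1\}^d}.
\end{equation}

To estimate exponential sums involving $w$, we bound the $L^1$ norm of a Fourier transform one digit at a time. This technique is familiar from the study of the sum of digits function; see Mauduit and Rivat \cite{MR}. Distinct primes are used for distinct digits as in Chinese remainder codes \cite{GRS}, so that a nonzero frequency is trivial at only a few digits.

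\begin{lemma}\label{lem:slab}
For $u\in\mathbb R^d$ with $|u|_1=1$, $\tau\in\mathbb R$, $\theta\in\mathbb R^d$, and nonzero $h\in\mathbb Z^d$, we have
\[\Bigl|\sum_k\chi(u\cdot k-\tau)\,e(\theta\cdot k+h\cdot w(k))\Bigr|\leq CB^{d^2}M^{\frac{d-1}2+\frac{d^2+1}R}|h|_\infty^{d/R}.\]
\end{lemma}

\begin{proof}
Any $d$ of the vectors $(1,t,\dots,t^{d-1})$ with $1\leq t\leq R$ are linearly independent. There is therefore a constant $c_0>0$, depending only on $d$ and $R$, such that at most $d-1$ of them have inner product with $u$ of modulus less than $c_0$. Call $j<\ell$ \emph{good} if $|u\cdot v^{(j)}|\geq c_0$ and $h\not\equiv0\pmod{p_j}$. Since the $p_j$ are distinct primes exceeding $B^R$, the number of $j$ which are not good is at most
\begin{equation}\label{eq:bad}
(d-1)\Bigl(\frac\ell R+1\Bigr)+\frac{\log|h|_\infty}{R\log B}.
\end{equation}

Define
\[G_j(\xi):=\sum_{a\in\mathcal D}e(h\cdot w_j(a)+\xi\cdot a),\qquad E(t):=\min(B,\|t\|^{-1}).\]
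Fix a good $j$ and write $v=v^{(j)}$. Expanding $b\mapsto e(h\cdot g_j(b)/p_j)$ in characters of $\mathbb Z/B$ shows that $e(h\cdot w_j(a))$ is a linear combination of the functions $e(\omega\cdot a)$ with $\omega$ in
\[\Lambda:=\{\omega\in(B^{-1}\mathbb Z/\mathbb Z)^d\mid v\cdot\omega=0\}.\]
By Lemma \ref{lem:table}, the coefficients have modulus at most $C(B^{-1/2}\log B)^{d-1}$. Summing geometric series gives
\[|G_j(\xi)|\leq C(B^{-1/2}\log B)^{d-1}\sum_{\omega\in\Lambda}\prod_{i=1}^dE(\xi_i+\omega_i).\]
For $\omega\in\Lambda$, we have $\|v\cdot\xi\|\leq|v|_1\max_i\|\xi_i+\omega_i\|$. Thus some index $i$ satisfies $E(\xi_i+\omega_i)\leq|v|_1E(v\cdot\xi)$. Deleting the $i$th coordinate is at most $v_i$-to-one on $\Lambda$, and $\sum_{l\in\mathbb Z/B}E(t+l/B)\leq CB\log B$ for every $t$. Splitting the sum according to $i$ and summing over the other coordinates, we find that
\[|G_j(\xi)|\leq CB^{\frac{d-1}2}(\log B)^{2d-2}E(v\cdot\xi).\]
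As $c_0\leq|u\cdot v|\leq R^{d-1}$, the integral of $y\mapsto E(v\cdot\xi+y\,u\cdot v)$ over any unit interval is at most $C\log B$. The function $\psi(s):=\chi(s/2)$ has a rapidly decreasing Fourier transform, so for good $j$ we get
\begin{equation}\label{eq:good}
\sup_{\xi\in\mathbb R^d}\int_{\mathbb R}|\widehat\psi(y)||G_j(\xi+yu)|\,dy\leq CB^{\frac{d-1}2}(\log B)^{2d-1}\leq B^{\frac{d-1}2+\frac1R}.
\end{equation}

Now define $f_0:=\chi$ and
\[f_{j+1}(s):=\sum_{a\in\mathcal D}e(h\cdot w_j(a)+B^j\theta\cdot a)f_j(Bs+u\cdot a).\]
The sum in the lemma is $f_\ell(-\tau/M)$, so its modulus is at most $\|\widehat f_\ell\|_1$. Since $|u\cdot a|\leq B-1$, induction shows that each $f_j$ is supported in $[-2,2]$. Hence $f_j=\psi f_j$ and $|\widehat f_j|\leq|\widehat\psi|*|\widehat f_j|$. Taking Fourier transforms in the recursion gives
\[\|\widehat f_{j+1}\|_1=\int_{\mathbb R}|\widehat f_j(y)||G_j(B^j\theta+yu)|\,dy.\]
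This is always at most $B^d\|\widehat f_j\|_1$. If $j$ is good, the convolution inequality and \eqref{eq:good} show that it is at most $B^{(d-1)/2+1/R}\|\widehat f_j\|_1$. Multiplying these bounds and using \eqref{eq:bad} proves the lemma.
\end{proof}

The next lemma is a form of the smoothing argument behind the Erd\H{o}s--Tur\'an inequality \cite[Chapter 2]{KN}. Call $f:\mathbb R/\mathbb Z\to\mathbb C$ \emph{admissible} if $|f|\leq1$ and $f$ is $2\pi$-Lipschitz on each of $(0,1/2)$ and $(1/2,1)$.

\begin{lemma}\label{lem:smooth}
Let $\nu,\nu'$ be finite positive measures on a space $\Omega$, let $t=(t_1,\dots,t_q):\Omega\to\mathbb R^q$ and $\varphi:\Omega\to S^1\subset\mathbb C$ be measurable, and let $K\geq2$ be an integer. Suppose that $\nu'\{\|2t_i\|\leq\delta\}\leq K\delta$ for all $i$ and all $\delta>0$. Suppose also that
\[\Bigl|\int e(h\cdot t)\,d(\nu-\nu')\Bigr|\leq T,\qquad\Bigl|\int\varphi\,e(h\cdot t)\,d(\nu-\nu')\Bigr|\leq T\]
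for all $h\in\mathbb Z^q$ with $|h|_\infty\leq K^2$. Then for admissible $f_1,\dots,f_q$, we have
\[\Bigl|\int\varphi\prod_{i=1}^qf_i(t_i)\,d(\nu-\nu')\Bigr|\leq(C\log K)^q(T+1),\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $f_i^*$ be the Fej\'er mean of $f_i$ of order $K^2$, so that $|f_i^*|\leq1$. As $f_i$ has bounded variation, the moduli of the Fourier coefficients of $f_i^*$ sum to at most $C\log K$. Thus the integral with each $f_i$ replaced by $f_i^*$ has modulus at most $(C\log K)^qT$.

Set $\Gamma(s):=(\sin(\pi Ks)/(K\sin(\pi s)))^2$. We claim that
\[|f_i(s)-f_i^*(s)|\leq C(\Gamma(2s)+1/K).\]
If $\|2s\|\leq1/(2K)$, this holds because $\Gamma(2s)\geq4/\pi^2$. Otherwise, $f_i$ varies by $O(1/K)$ within distance $1/(4K)$ of $s$, and the Fej\'er kernel of order $K^2$ has mass $O(1/K)$ beyond that distance. This proves the claim.

The bound $\Gamma(s)\leq\min(1,(2K\|s\|)^{-2})$ and the hypothesis on $\nu'$ give
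\[\int(\Gamma(2t_i)+1/K)\,d\nu'\leq C.\]
The trigonometric polynomial $\Gamma$ has degree less than $K$ and nonnegative coefficients with sum $1$, so the same integral against $\nu$ is at most $C+2T$. Since $|\prod f_i-\prod f_i^*|\leq\sum|f_i-f_i^*|$, the replacement costs at most $Cq(T+1)$.
\end{proof}

Let $r_1$ be the $1$-periodic function equal to $1$ on $[0,1/2)$ and to $-1$ on $[1/2,1)$. The Rademacher function $r_j(s):=r_1(2^{j-1}s)$ records the $j$th binary digit of $s$. For a finite set $S\subset\{1,\dots,d\}\times\{1,2,\dots\}$, define
\[W_S(x):=\prod_{(i,j)\in S}r_j(x_i),\qquad\mu(S):=\sum_{(i,j)\in S}j.\]
Suppose that $S\neq\emptyset$ and $\kappa=\pm1$. Choose $(i_*,j_*)\in S$ with $j_*$ maximal, breaking ties by the least $i_*$. Define $\Phi_{S,\kappa}:[0,1)^d\to[0,1)^d$ to fix $x$ if $W_S(x)=\kappa$, and otherwise to flip the $j_*$th binary digit of $x_{i_*}$. This map pushes Lebesgue measure forward to the measure with density
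\[\rho_{S,\kappa}:=1+\kappa W_S.\]
For $S=\emptyset$, we take $\kappa:=0$, $\rho_{\emptyset,0}:=1$, and $\Phi_{\emptyset,0}$ the identity. Set $J:=\lceil\log_2N\rceil$, and let $\mathcal S$ be the family of all subsets of $\{1,\dots,d\}\times\{1,\dots,J\}$.

For $0\leq n\leq N$, write $n=\sum_\ell n_\ell B^{d\ell}$ with $0\leq n_\ell<B^d$. Let $Y(n)$ be the list of $n$ points formed by $n_\ell$ copies of the list $Y_\ell$ of \eqref{eq:Y} for each $\ell$.

\begin{lemma}\label{lem:parity}
For $n\leq N$ and $S\in\mathcal S$ with $(3/4)^{\mu(S)}\geq1/N$, we have
\[D_m\bigl(\Phi_{S,\kappa}(Y(n)),\rho_{S,\kappa}\bigr)\leq CN^{\frac12-\frac1{2d}+\frac{(d+4)^2}R}.\]
\end{lemma}

\begin{proof}
Since $\mu(S)\geq|S|^2/(2d)$, the hypothesis gives $|S|\leq C\sqrt{\log N}$. The list $Y(n)$ consists of $N^{o(1)}$ lists $Y_\ell$, and we first treat one of them. Fix $P\in\mathcal P_m$ and set $F:=1_P\circ\Phi_{S,\kappa}$. If $S\neq\emptyset$, let $z$ be $2^{-j_*}$ times the $i_*$th coordinate vector, so that
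\begin{equation}\label{eq:F}
F(x)=\frac{1+\kappa W_S(x)}2\,1_P(x)+\frac{1-\kappa W_S(x)}2\sum_\pm\frac{1\pm r_{j_*}(x_{i_*})}2\,1_P(x\pm z).
\end{equation}
If $S=\emptyset$, then $F=1_P$ and we take $z=0$.

Write the hyperplanes bounding the half-spaces which define $P$, together with their translates by $\pm z$, as $u_i\cdot x=\tau_i$ with $|u_i|_1=1$. There are at most $3m$ of them. We claim that $F$ is constant on each cell $(k+[0,1)^d)/M$ which meets none of them. If $S=\emptyset$ or $2^{j_*}>M$, this holds because $\Phi_{S,\kappa}$ maps each cell into itself. If $2^{j_*}\leq M$, all the digits indexed by $S$ are constant on each cell, by the maximality of $j_*$. Then $\Phi_{S,\kappa}$ acts on each cell as a translation by $0$ or $\pm z$, and the claim follows again.

The weight
\[\eta(k):=1-\prod_i\bigl(1-\chi(u_i\cdot k-M\tau_i)\bigr)\in[0,1]\]
equals $1$ whenever the cell with index $k$ meets one of the hyperplanes. On the space of pairs $(k,w)\in\{0,\dots,M-1\}^d\times[0,1)^d$, define
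\[\nu:=\sum_k\eta(k)\,\delta_{(k,w(k))},\qquad\nu':=\sum_k\eta(k)\,\delta_k\otimes dw,\qquad x:=\frac{k+w}M.\]
A cell on which $F$ is constant contributes no error, so
\begin{equation}\label{eq:error}
\#(\Phi_{S,\kappa}(Y_\ell)\cap P)-M^d\int_{P\cap[0,1)^d}\rho_{S,\kappa}\,dx=\int F(x)\,d(\nu-\nu').
\end{equation}
We estimate integrals against $\nu-\nu'$ in three steps.

First, for $\theta\in\mathbb R^d$ and $h\in\mathbb Z^d$ with $|h|_\infty\leq N^7$, we have
\begin{equation}\label{eq:step1}
\Bigl|\int e(\theta\cdot k+h\cdot w)\,d(\nu-\nu')\Bigr|\leq T:=CB^{d^2}N^{\frac12-\frac1{2d}+\frac{d^2+7d+1}R}.
\end{equation}
For $h=0$, the integral vanishes. For $h\neq0$, it equals $\sum_k\eta(k)e(\theta\cdot k+h\cdot w(k))$. Expand $\eta$ as a signed sum of nonempty products of the functions $\chi(u_i\cdot k-M\tau_i)$. In each product, keep one factor and express the others by Fourier inversion. Each inversion changes $\theta$ and costs a factor $\|\widehat\chi\|_1$. Lemma \ref{lem:slab} and the inequality $M^d\leq N$ now give \eqref{eq:step1}.

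Second, for $\theta\in\mathbb R^d$ with $|\theta|_\infty\leq N^6$, we have
\begin{equation}\label{eq:step2}
\Bigl|\int e(\theta\cdot(k+w))\,d(\nu-\nu')\Bigr|\leq C(\log N)^dT.
\end{equation}
Indeed, write $\theta=h_0+\theta'$ with $h_0\in\mathbb Z^d$ and $\theta'\in[0,1)^d$. Apply Lemma \ref{lem:smooth} with $K=N^2$, $t=w$, $\varphi=e(\theta\cdot k+h_0\cdot w)$, and $f_i$ the periodic extension of $e(\theta'_is)$ from $[0,1)$. Its hypotheses follow from \eqref{eq:step1} and the bound $\nu'\{\|2w_i\|\leq\delta\}\leq2N\delta$.

Third, \eqref{eq:F} expresses $F$ as a bounded linear combination of at most ten functions $W_{S'}1_{P'}$ with $S'\subset S$ and $P'\in\mathcal P_m$. Each factor of $W_{S'}$ is an admissible function of some $2^{j-1}x_i$ with $j\leq J$. The indicator of a half-space is either constant on the cube, or agrees there with an admissible function of an affine form $(u\cdot x-\tau)/4\in[-1/4,1/4]$ with $|u|_1=1$. Thus $W_{S'}1_{P'}$, unless it is constant, is a product of $q\leq|S|+m$ admissible functions of affine forms $t_1,\dots,t_q$ in $x$.

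The image of $\nu'$ under $x$ is at most $N$ times Lebesgue measure, so
\[\nu'\{\|2t_i\|\leq\delta\}\leq CN\delta\leq N^2\delta.\]
For $|h|_\infty\leq N^4$, the function $e(h\cdot t)$ is a unimodular multiple of $e(\theta\cdot(k+w))$ for some $\theta$ with $|\theta|_\infty\leq q2^JN^4\leq N^6$. By \eqref{eq:step2}, we may apply Lemma \ref{lem:smooth} with $K=N^2$ and $\varphi=1$. It shows that \eqref{eq:error} has modulus at most
\[(C\log N)^{|S|+m+d}\,T\leq N^{o(1)}T.\]
Summing over the lists which make up $Y(n)$ proves the lemma, since $B=N^{o(1)}$ and $d^2+7d+1<(d+4)^2$.
\end{proof}

Estimates of the following kind are due to Fine \cite{Fin}, Dick \cite{Dic}, and Yoshiki \cite{Yos}. We include the short proof. Let $\alpha(S)$ be the multi-index with entries $\alpha_i(S):=\#\{j\mid(i,j)\in S\}$.

\begin{lemma}\label{lem:walsh}
For a smooth function $f$ on $[0,1]^d$, we have
\[\Bigl|\int_{[0,1]^d}fW_S\,dx\Bigr|\leq2^{-\mu(S)-|S|}\sup|\partial^{\alpha(S)}f|.\]
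\end{lemma}

\begin{proof}
The points whose digits indexed by $S$ all vanish form a set of measure $2^{-|S|}$. Up to sign, $\int fW_S$ is the integral over this set of an iterated difference of $f$, with one step of length $2^{-j}$ in the $i$th direction for each $(i,j)\in S$. This difference has modulus at most $2^{-\mu(S)}\sup|\partial^{\alpha(S)}f|$.
\end{proof}

\subsection{The construction for an analytic density}
\label{sub:thm}

We use Lemma \ref{lem:walsh} to decompose $\rho$ into the densities $\rho_{S,\kappa}$ with nonnegative weights, and then apply Lemma \ref{lem:parity} to the terms which matter.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Choose $R\geq2$ with $((d+4)^2+1)/R\leq\varepsilon$. By analyticity, there is a positive integer $A$ such that $|\partial^\alpha\rho|\leq A^{|\alpha|+1}\alpha!$ on $[0,1]^d$ for all $\alpha$. Fix an integer $L\geq2dA$ satisfying
\begin{equation}\label{eq:L}
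A^2\exp(3d)/L\leq\tfrac12\min\rho.
\end{equation}
Divide the cube into $L^d$ subcubes $Q$ of side $1/L$. Let $\iota_Q(x):=x_Q+x/L$ map $[0,1]^d$ onto $Q$, and define
\[\rho_Q:=L^{-d}\rho\circ\iota_Q,\qquad c_{Q,S}:=\int_{[0,1]^d}\rho_QW_S\,dx.\]
Since $j\leq2^{j/2+1}$ for all $j\geq1$, we have
\[\alpha(S)!\leq\prod_{(i,j)\in S}j\leq2^{\mu(S)/2+|S|}.\]
For $S\neq\emptyset$, Lemma \ref{lem:walsh} therefore gives
\begin{equation}\label{eq:lambda}
|c_{Q,S}|\leq L^{-d}A(A/L)^{|S|}2^{-\mu(S)/2}\leq\lambda_S:=A^2L^{-d-1}(3/4)^{\mu(S)}.
\end{equation}
Moreover, $\sum_S(3/4)^{\mu(S)}=\prod_{j\geq1}(1+(3/4)^j)^d\leq\exp(3d)$, so \eqref{eq:L} shows that
\begin{equation}\label{eq:room}
\sum_{S\neq\emptyset}\lambda_S\leq\tfrac12c_{Q,\emptyset}.
\end{equation}

The partial Walsh sum $\sum_{S\in\mathcal S}c_{Q,S}W_S$ is obtained by averaging $\rho_Q$ over dyadic cubes of side $2^{-J}$, so it is uniformly within $C/N$ of $\rho_Q$. It equals
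\begin{equation}\label{eq:mixture}
\Bigl(c_{Q,\emptyset}-\sum_{\emptyset\neq S\in\mathcal S}\lambda_S\Bigr)\rho_{\emptyset,0}+\sum_{\emptyset\neq S\in\mathcal S}\ \sum_{\kappa=\pm1}\frac{\lambda_S+\kappa c_{Q,S}}2\,\rho_{S,\kappa}.
\end{equation}
Replace the numbers $c_{Q,\emptyset}$ by rational approximations to within $C/N$ which still sum to $1$. Replace every other $c_{Q,S}$ by a rational number in $[-\lambda_S,\lambda_S]$ within $\lambda_S/N$ of it. These changes alter \eqref{eq:mixture} by at most $C/N$. Call each triple $(Q,S,\kappa)$ a \emph{component}, and let $\beta_{Q,S,\kappa}$ be the resulting coefficient of $\rho_{S,\kappa}$. These weights sum to $1$, and they are nonnegative by \eqref{eq:lambda} and \eqref{eq:room}.

Order the components first by $Q$, then lexicographically by the indicator vector of $S$, and then by $\kappa$. Divide $[0,1)$ into consecutive half-open intervals of lengths $\beta_{Q,S,\kappa}$ in this order. Let $n_{Q,S,\kappa}$ be the number of multiples of $1/N$ in the corresponding interval. These integers sum to $N$ and satisfy $|n_{Q,S,\kappa}-N\beta_{Q,S,\kappa}|\leq1$. We define $X_N$ to be the concatenation of the lists
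\begin{equation}\label{eq:X}
(\iota_Q\circ\Phi_{S,\kappa})\bigl(Y(n_{Q,S,\kappa})\bigr).
\end{equation}

To bound the discrepancy, call a component \emph{large} if $(3/4)^{\mu(S)}\geq1/N$, and \emph{small} otherwise. The inequality $\min(1,y)\leq y^{1/R}$ gives
\[\sum_{S\in\mathcal S}\min\bigl(1,N(3/4)^{\mu(S)}\bigr)\leq N^{1/R}\prod_{j\geq1}\bigl(1+(3/4)^{j/R}\bigr)^d\leq CN^{1/R}.\]
Hence there are at most $CN^{1/R}$ large components, and the small components have total weight at most $CN^{1/R-1}$. Subtracting the numbers $n_{Q,S,\kappa}$ of the large components from $N$, we see that the small components contain at most $CN^{1/R}$ points in total. Thus the small components, the rounding of the large ones, and the approximation of $\rho$ together contribute at most $CN^{1/R}$ to $D_m(X_N,\rho)$. The family $\mathcal P_m$ is invariant under the maps $\iota_Q$, so Lemma \ref{lem:parity} applies to each large component. We conclude that
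\[D_m(X_N,\rho)\leq CN^{\frac1R}N^{\frac12-\frac1{2d}+\frac{(d+4)^2}R}\leq CN^{\frac12-\frac1{2d}+\varepsilon}.\]

It remains to show that the family is explicit when $\rho$ is computable. The integers $A$, $L$, and $R$ do not depend on $N$, and $\mu(S)=O(\log^2N)$ for $S\in\mathcal S$. As $L\geq2dA$, the Taylor polynomial of $\rho_Q$ at $0$ of degree $k$ approximates $\rho_Q$ on $[0,1]^d$ to within $C2^{-k}$. So to approximate any one $c_{Q,S}$ as required, it is enough to integrate $W_S$ against monomials of degree $O(\log^2N)$. These integrals factor over the coordinates. In one coordinate, the substitutions $s=s'/2$ and $s=(1+s')/2$ remove the first binary digit and act on the moments of degree at most $k$ by explicit rational matrices. After $J$ such steps, we obtain the moments exactly in time polynomial in $\log N$.

Now consider an index $i\in\{0,\dots,N-1\}$. We must find the interval containing $i/N$ without listing all the components. There are only $L^d$ choices of $Q$, and the total length assigned to each is the approximation to $c_{Q,\emptyset}$. For $S\neq\emptyset$, the two intervals belonging to $(Q,S)$ have total length exactly $\lambda_S$. The sum of $(3/4)^{\mu(S)}$ over all $S$ whose indicator vector has a given prefix is a product of $dJ$ explicit rational numbers. After treating $S=\emptyset$ separately, we can therefore find $S$ one bit at a time, together with the left endpoint of its pair of intervals. The single coefficient $c_{Q,S}$ then determines $\kappa$, the integer $n_{Q,S,\kappa}$, and the position of the desired point in the list \eqref{eq:X}.

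Finally, the primes $p_j$ and the tables $g_j$ are computed in time polynomial in $B\leq2\log_2N$, by Lemma \ref{lem:table}. Formula \eqref{eq:Y} gives the relevant point of $Y(n_{Q,S,\kappa})$ as a rational vector with $O(\log N)$ bits, to which $\Phi_{S,\kappa}$ and $\iota_Q$ can be applied exactly.
\end{proof}

\section{Affine tessellations and limits of the method}
\label{sec:further}

Theorem \ref{thm:density} also gives explicit tessellations which recover Euclidean distances. Up to a null set, each affine hyperplane meeting $[-1,1]^d$ has a unique equation
\[y_i=b+\sum_{j\neq i}a_jy_j,\qquad i\in\{1,\dots,d\},\quad|a|_\infty\leq1,\quad|b|\leq d.\]
On each of these $d$ boxes of parameters, the isometry invariant measure on hyperplanes has density proportional to $(1+|a|^2)^{-(d+1)/2}$. By Crofton's formula, the hyperplanes separating $x,y\in[-1,1]^d$ have measure proportional to $|x-y|$. In each box, they form the set on which two affine functions of $(a,b)$ have different signs, which is a disjoint union of two members of $\mathcal P_2$. Applying Theorem \ref{thm:density} to each box, we obtain an explicit family of $N$ affine hyperplanes such that the fraction separating $x$ from $y$ is
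\[\gamma_d|x-y|+O\bigl(N^{-\frac12-\frac1{2d}+\varepsilon}\bigr)\]
uniformly for $x,y\in[-1,1]^d$, where $\gamma_d>0$ depends only on $d$.

Our results concern the exponent for fixed $d$. We have not removed the factor $N^\varepsilon$, and the constants and the degree of the polynomial running time grow with $d$ and $1/\varepsilon$. The proof also does not apply to spherical caps other than hemispheres. Their boundaries remain curved under central projection, so the phases arising in Lemma \ref{lem:slab} would no longer factor over the digits.

\end{document}
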